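# Long range Casimir force between objects of arbitrary shape in cables of arbitrary conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Casimir interaction of two objects of arbitrary shape, a distance $a$ apart, inside a shielded cable with any number of wires. Starting from Maxwell's equations, we prove that the force is given by a finite determinant, built from the capacitance and impedance of the cable and the direct-current circuit of each object. The error bound is uniform in the permittivity of the wires and holds at all temperatures. For perfect wires, the coefficient of the $1/a^2$ force is a sum of dilogarithms and can have either sign. For Drude wires no $1/a^2$ force survives at large distances, and short-circuiting pistons attract as $1/a^3$. For plasma-model wires the $1/a^2$ law persists. For a circular coaxial cable we obtain the crossover between these laws, and show that a metallic piston is repelled by an open end at all large distances.

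## I. Introduction

Casimir forces depend strongly on how the surroundings guide the vacuum fluctuations. Pistons sliding in a cylinder are a convenient setting for studying this, because the force on them is free of renormalization ambiguities [1,2]. In a hollow cylinder the force decays exponentially. Álvarez and Mazzitelli [3] showed that an inner conductor changes the picture: its transverse electromagnetic (TEM) mode produces a $1/a^2$ force that is independent of the area. They considered flat pistons and perfect conductors, and left open the combined effect of finite conductivity and temperature.

Teo [4] studied flat pistons with other materials and boundary conditions, between ideal walls. Shahmoon, Mazets and Kurizki [5] computed the TEM interaction of point dipoles. The closest work to ours is by Shahmoon [6], who found the force between arbitrary lumped impedances on a lossless single-mode line, including the repulsion between a short and an open circuit. That calculation starts from a one-dimensional model, as does the earlier theory of Jaekel and Reynaud [7].

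On the mathematical side, telegrapher equations and Kirchhoff junction conditions have been derived for wave propagation in thin cables [8]. Zero-energy scattering on manifolds with cylindrical ends is known to be determined by cohomology [9]. A sensitivity of long range forces to the model of the metal was found for parallel wires in free space [10].

Here we treat the full three-dimensional Casimir problem, with objects of arbitrary shape and any number of wires of arbitrary local permittivity. We prove that it reduces to a circuit problem, with a single error bound covering the ideal, skin-effect and resistive regimes. As far as we know, this bound and the resulting laws for multiconductor and lossy cables are new. In particular, an arbitrarily small resistance of the wires changes the exponent found in Ref. [3].

Section II contains the reduction and its general consequences. Section III treats the coaxial cable of circular section, and Section IV gives our conclusions.

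## II. Casimir force in multiconductor cables

### Geometry and materials

We set $\hbar=c=k_B=\epsilon_0=1$ and measure lengths in units of the diameter of the shield. The shield is a perfectly conducting cylinder along $z$, whose section $D$ is a bounded, simply connected Lipschitz domain. It contains $N$ wires, with connected Lipschitz sections $S_1,\dots,S_N$ that touch neither one another nor the shield. We write $W=\bigcup_jS_j$. The rest is vacuum. A wire may be a tube, so a lossy outer conductor can be included.

At imaginary frequency $i\kappa$, a nonmagnetic material is described by $\eta=\kappa\,\epsilon(i\kappa)\ge\kappa$. All wires have the same value $\eta_w(\kappa)$, which is otherwise arbitrary. The value $\eta=\infty$ means that the electric field vanishes, and $\infty\cdot0$ is read as zero. We will use three scales,

$$
\rho=\kappa+\frac1{\eta_w},\qquad s=\sqrt{\kappa\rho},\qquad h=\frac\kappa s=\frac s\rho. \tag{1}
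$$

They satisfy $\kappa\le s\le\sqrt{1+\kappa^2}$ and $h\le1$.

Each object occupies a slab of the shield, and $a$ is the distance between the two slabs. Behind each slab is a semi-infinite cable of the same kind, with $N_b\ge0$ wires. Near each face, the slab coincides with the adjoining cable. Elsewhere it contains any arrangement of:

- *metal*, with $\eta\ge\eta_w$, which includes the wires;
- *resistors*, with $\eta=\sigma(\mathbf x)+O(\kappa)$ as $\kappa\to0$, and $\sigma$ between two positive constants;
- *insulators*, with $\eta=O(\kappa)$.

The last two estimates are uniform in $\mathbf x$. We assume that the metal, together with the exterior of the shield, has a Lipschitz boundary, and that this remains true when the resistors are added.

An object is a *piston* if the wires run through it unchanged and only vacuum is replaced by matter. The definition also allows terminations and junctions.

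Constants in $O(\cdot)$, $\lesssim$ and $\asymp$, as well as the positive constants $c$, depend only on the geometry and on the bounds for resistors and insulators. They do not depend on $\kappa$, $a$ or $\eta_w$, except where we later fix a particular metal.

### The exact force

Maxwell's equations at frequency $i\kappa$ follow from the action

$$
Q[\mathbf E]=\int d^3x\,\big(\kappa^{-1}|\nabla\times\mathbf E|^2+\eta|\mathbf E|^2\big).
$$

Write $\mathbf E=(e,E_z)$, with $e$ transverse. In a uniform cable, minimizing over $E_z$ gives $Q=\int dz\,(p[\partial_ze]+q[e])$, where

$$
p[e]=\min_{\phi\in H^1_0(D)}\Big\{\kappa^{-1}\|e+\nabla\phi\|^2+\int_D\eta\phi^2\Big\},\qquad
q[e]=\kappa^{-1}\|\operatorname{rot}e\|^2+\int_D\eta|e|^2. \tag{2}
$$

Norms without a subscript are $L^2$ norms, and $e$ has no tangential component on $\partial D$.

Let $\Gamma$ be the positive operator, self-adjoint for $p$, defined by $q[e]=p[\Gamma e]$. Its eigenvalues $\gamma_1\le\gamma_2\le\cdots$ are the propagation constants, and Eq. (2) gives $\gamma_1\ge\kappa$. The least action of a field in a semi-infinite cable with boundary value $e$ is $\|e\|_*^2=p(e,\Gamma e)$.

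For a single object, an incident wave $u$ produces the transverse field $e=(1+R)u$ on the front face. This field is the solution of

$$
\langle u,(1+R)u\rangle_*=\max_{\mathbf E}J[\mathbf E],\qquad J[\mathbf E]=2\langle u,e\rangle_*-\tfrac12Q[\mathbf E], \tag{3}
$$

where $Q$ includes the slab and a semi-infinite cable on each side. Indeed, stationarity gives Maxwell's equations and the matching of the magnetic field to that of $u-Ru$. Since $Q\ge\|e\|_*^2$, the reflection operator $R$ is a self-adjoint contraction for $\|\cdot\|_*$.

Our starting point is the standard scattering formula [11]:

$$
F=-\frac1{2\pi}\int_0^\infty f\,d\kappa,\qquad
f(\kappa,a)=\partial_a\ln\det\big(1-R_1e^{-a\Gamma}R_2e^{-a\Gamma}\big). \tag{4}
$$

Negative $F$ means attraction. If one object is a piston, $F$ is the force on it. At temperature $T$, the integral is replaced by $F=-T\sum_{n\ge0}'f(2\pi nT,a)$. The term $n=0$ has weight $1/2$ and is taken, following Lifshitz, as the limit $\kappa\to0$. Our estimates hold for every limit point.

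### The circuit

For $v\in\mathbb R^N$, let $\psi_v\in H^1_0(D)$ equal $v_j$ on $S_j$ and be harmonic elsewhere. The capacitance and series impedance per unit length are defined by

$$
v^T\mathsf Cv=\|\nabla\psi_v\|^2,\qquad
v^T\mathsf Z^{-1}v=\min_{A\in H^1_0(D)}\Big\{\kappa^{-1}\|\nabla A\|^2+\eta_w\sum_j\|A-v_j\|^2_{S_j}\Big\}. \tag{5}
$$

The second problem is the usual eddy-current problem, which includes the skin and proximity effects. The trial functions $A=0$ and $A=\psi_v$, together with Poincaré's inequality, show that $\mathsf Z\asymp\rho$. The propagation matrix and characteristic admittance are

$$
\mathsf\Gamma=(\kappa\mathsf{ZC})^{1/2},\qquad \mathsf Y=\mathsf Z^{-1}\mathsf\Gamma.
$$

The eigenvalues of $\mathsf\Gamma$ are of order $s$, and $\mathsf Y\asymp h$ is symmetric.

Let $V$ assign a potential to each connected piece of metal in a slab, with zero on the pieces touching the shield. It determines the voltages $v$ and $v_b$ of the front and back wires. Let $g[V]=\min\int\sigma|\nabla\phi|^2$ be the direct-current power dissipated in the resistors. Kirchhoff's laws define a reflection matrix $\mathsf r$, self-adjoint for $\mathsf Y$, by

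$$
u^T\mathsf Y(1+\mathsf r)u=\max_Vj[V],\qquad
j[V]=2u^T\mathsf Yv-\tfrac12\big(v^T\mathsf Yv+v_b^T\mathsf Y_bv_b+g[V]\big). \tag{6}
$$

It satisfies $-1\le\mathsf r\le1$. The circuit counterpart of $f$ involves only an $N\times N$ determinant:

$$
f_c=\partial_a\ln\det\big(1-\mathsf r_1e^{-a\mathsf\Gamma}\mathsf r_2e^{-a\mathsf\Gamma}\big).
$$

**Theorem.** *There are constants $K,k>0$ such that, for all $\kappa>0$, all $\eta_w\in[\kappa,\infty]$ and all $a\ge1$,*

$$
|f-f_c|\le K\,a^{-2}e^{-ksa}. \tag{7}
$$

Let $F_c$ be the force obtained from $f_c$. Since $s\ge\kappa$, the theorem implies

$$
F=F_c+O(a^{-3}+Ta^{-2}), \tag{8}
$$

uniformly in the material of the wires and in $T$.

The proof has three steps. We repeatedly use the following consequence of Poincaré's inequality and the extension theorem for Lipschitz domains.

**(E)** If $\chi\in H^1$ vanishes on the shield, there is a function $\chi_1$, also vanishing there, such that $\chi-\chi_1$ is constant on each piece of metal and $\|\nabla\chi_1\|\lesssim\|\nabla\chi\|_{\rm metal}$.

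In a cross section, the constants can be taken to be the means $\bar\chi_j$ of $\chi$ over $S_j$.

### Step 1: the modes

Write $e=-\nabla\psi+t$, where $\psi\in H^1_0(D)$ minimizes $\int\eta|e+\nabla\psi|^2$. Let $t_0$ be the divergence-free part of $e$, obtained in the same way with unit weight. We first show that

$$
\|t\|\lesssim\|t_0\|\lesssim\|\operatorname{rot}e\|. \tag{9}
$$

The second inequality expresses the cutoff of the hollow shield. For the first, minimality gives $\|t\|_W\le\|t_0\|$. Hence $t-t_0=\nabla\chi$ with $\|\nabla\chi\|_W\le2\|t_0\|$. Take $\chi_1$ from (E). The competitor $t_0+\nabla\chi_1$ equals $t$ on $W$, so minimality bounds the norm of $t$ outside $W$ by $\|t_0+\nabla\chi_1\|\lesssim\|t_0\|$.

The fields $t$ and $\nabla\psi$ are orthogonal for $q$. Choosing $\phi=\psi$ in $p$, we obtain

$$
\begin{aligned}
q[e]&\gtrsim\kappa^{-1}\|\operatorname{rot}t_0\|^2+\kappa\|\nabla\psi\|^2+\eta_w\|\nabla\psi\|_W^2,\\
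p[e]&\lesssim\kappa^{-1}\|t_0\|^2+\kappa\|\psi\|^2+\eta_w\|\psi\|_W^2.
\end{aligned} \tag{10}
$$

Restrict to the subspace $\bar\psi=0$, which has codimension $N$. There the min–max principle compares $q/p$ with three fixed spectra: the nonzero Neumann eigenvalues of $D$, its Dirichlet eigenvalues, and the nonzero Neumann eigenvalues of the wires. Thus $p\lesssim q$ on this subspace, and Weyl's law gives $\gamma_{N+m}^2\gtrsim m$.

Now put $e_v=-\nabla\psi_v$. From Eqs. (2) and (5),

$$
q[e_v]=\kappa\,v^T\mathsf Cv,\qquad 0\le p[e_v]-v^T\mathsf Z^{-1}v\lesssim\kappa|v|^2. \tag{11}
$$

The trial functions $\phi=0$ and $\phi=\psi_v$ also give $p[e_v]\lesssim|v|^2/\rho$.

For a general $e$, Eq. (10) gives $|\bar\psi|^2\lesssim q[e]/\kappa$. The difference $e-e_{\bar\psi}$ lies in the subspace just considered. Therefore

$$
p[e-e_{\bar\psi}]\lesssim q[e],\qquad p[e_{\bar\psi}]\lesssim q[e]/s^2. \tag{12}
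$$

Hence $\gamma_1\gtrsim\min(1,s)$. Combining this with $\gamma_1\ge\kappa$, we have for all frequencies

$$
\gamma_1\gtrsim s,\qquad\gamma_{N+m}\gtrsim\sqrt m. \tag{13}
$$

To identify the low modes we need a definition of voltage. Let $G_j\in H_0^1(D)$ solve $-\Delta G_j=1_{S_j}/|S_j|$, and set $v_j(e)=-\int\nabla G_j\cdot e$. Then $v(-\nabla\phi)=\bar\phi$, so Eq. (2) gives

$$
|v(e)|^2\lesssim\rho\,p[e]. \tag{14}
$$

Assume now that $s\le s_0$, a small fixed constant. Let $\Pi$ project onto the first $N$ modes. Using the $e_v$ as trial fields in the min–max principle gives

$$
\gamma_N\lesssim s,\qquad \sum_{j\le N}\gamma_j^2\le\kappa\operatorname{Tr}\mathsf{ZC}. \tag{15}
$$

Take $e=\Pi e$ with $p[e]=1/\rho$, so that $q[e]\lesssim\kappa$. Equations (9), (10) and (12) yield

$$
|\bar\psi|\lesssim1,\qquad v(e)=\bar\psi+O(\kappa),\qquad\|\nabla\psi\|_W\lesssim s,\qquad\rho\,p[e-e_{\bar\psi}]\lesssim s^2.
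$$

By Eq. (11), the voltages are therefore coordinates on the range of $\Pi$. In these coordinates, $\rho p=\rho\mathsf Z^{-1}+O(s)$ as matrices.

Next, (E) and Dirichlet's principle give

$$
q[e]/\kappa\ge\|\nabla\psi\|^2\ge v^T\mathsf Cv-O(s).
$$

Thus $q/\kappa-\mathsf C$ is bounded below by $-O(s)$. The trace inequality in Eq. (15) then forces $q/\kappa=\mathsf C+O(s)$.

The matrices $\rho p$ and $q/\kappa$ are uniformly bounded and positive definite. Taking square roots, we find on the range of $\Pi$

$$
\Gamma=\mathsf\Gamma+O(s^2),\qquad\|e\|_*^2=v^T\mathsf Yv+O(\kappa)|v|^2. \tag{16}
$$

On the range of $\Pi^\perp=1-\Pi$ we have $\Gamma\gtrsim1$. Equations (11) and (14) then give

$$
|v(\Pi^\perp e)|^2\lesssim\rho\|\Pi^\perp e\|_*^2,\qquad
\|\Pi^\perp e_v\|_*^2\lesssim\kappa|v|^2,\qquad
v(\Pi e_v)=v+O(s)|v|. \tag{17}
$$

The same estimates hold for the back cable.

### Step 2: reflection by an object

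We show that, for $s\le s_0$,

$$
\Pi R\Pi=\mathsf r+O(s),\qquad\|\Pi^\perp R\Pi\|_*^2=O(s). \tag{18}
$$

Identify $u=\Pi u$ with its voltage vector and take $|u|=1$. We compare the maxima in Eqs. (3) and (6).

*Lower bound.* Let $V$ maximize $j$. Then $h|v|^2+h|v_b|^2+g[V]\lesssim h$. Discarding the component of $V$ on which $j$ does not depend, we may assume $|V|\lesssim1$.

Extend the corresponding direct-current potential through the insulators to a function $\phi$ with $\|\nabla\phi\|\lesssim1$. Deform it near the faces so that it equals $\psi_v$ and $\psi_{v_b}$ there. Take $\mathbf E=-\nabla\phi$ in the slab, and continue it with least action into both cables.

This field vanishes in the metal of the slab, and its action in the slab is $g[V]+O(\kappa)$. Equations (16) and (17) then give

$$
\max J\ge\max j-O(\kappa). \tag{19}
$$

*Upper bound.* Let $\mathbf E$ maximize $J$, and let $e,e_b$ be its transverse values on the faces. Since $Q[\mathbf E]=2J[\mathbf E]\lesssim h$, the voltages $w=v(\Pi e)$ and $w_b=v(\Pi e_b)$ are bounded. Define

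$$
\mathcal D=\kappa^{-1}\|\nabla\times\mathbf E\|^2_{\rm slab}+\eta_w\|\mathbf E\|^2_{\rm metal}+\|\Pi^\perp e\|_*^2+\|\Pi^\perp e_b\|_*^2,
$$

where the second term is restricted to the slab. Then $\mathcal D\le Q\lesssim h$, and Eq. (16) gives

$$
J[\mathbf E]\le2u^T\mathsf Yw-\tfrac12\Big(w^T\mathsf Yw+w_b^T\mathsf Y_bw_b+\int\sigma|\mathbf E|^2+\mathcal D\Big)+O(\kappa). \tag{20}
$$

In the slab we can write $\mathbf E=-\nabla\phi+\mathbf E_1$, with $\phi=0$ on the shield and $\|\mathbf E_1\|\lesssim\|\nabla\times\mathbf E\|$. To see this, expand in the TE and TM modes of the hollow shield, using cosines in $z$ for $e$ and sines for $E_z$. Every mode that is not a gradient lies at or above the cutoff.

It follows that $\|\nabla\phi\|^2_{\rm metal}\lesssim\rho\mathcal D$. By (E), there is a potential $\phi_0$, taking constant values $V_0$ on the pieces of metal, such that

$$
\|\mathbf E+\nabla\phi_0\|^2+\|\nabla\times\mathbf E\|^2\lesssim\rho\mathcal D. \tag{21}
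$$

For any field in the slab,

$$
\partial_zv_j(e)=v_j(\partial_ze-\nabla E_z)-\overline{E_z}^{\,S_j}.
$$

Its voltages on the faces are therefore controlled by the $L^2$ norms of the field and its curl. Apply this to $\mathbf E+\nabla\phi_0$ and use Eq. (17). We find that $w$ and $w_b$ differ by $O(\sqrt{\rho\mathcal D})$ from the voltages determined by $V_0$.

Equation (21) also gives

$$
\sqrt{g[V_0]}\le\Big(\int\sigma|\mathbf E|^2\Big)^{1/2}+O(\sqrt{\rho\mathcal D}).
$$

The form $g$ is fixed and finite dimensional. By shrinking the component of $V_0$ orthogonal to its kernel, we obtain $V=V_0+O(\sqrt{\rho\mathcal D})$ with $g[V]\le\int\sigma|\mathbf E|^2$.

Now replace $w,w_b$ in Eq. (20) by the voltages of $V$. Because $\rho\mathcal D\lesssim s$, these remain bounded, and the replacement costs

$$
O(h\sqrt{\rho\mathcal D})\le\tfrac14\mathcal D+O(h^2\rho)=\tfrac14\mathcal D+O(\kappa).
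$$

Consequently

$$
\max J\le\max j-\tfrac14\mathcal D+O(\kappa). \tag{22}
$$

Equations (19) and (22) show that $\max J=\max j+O(\kappa)$ and $\mathcal D=O(\kappa)$. Since $\|u\|_*^2\asymp h=\kappa/s$ and $\Pi^\perp Ru=\Pi^\perp e$, both parts of Eq. (18) follow.

### Step 3: elimination of the higher modes

On two copies of the mode space, put

$$
U=e^{-a\Gamma},\qquad B=\begin{pmatrix}0&R_1\\R_2&0\end{pmatrix}.
$$

The operator $U$ is trace class by Eq. (13), and

$$
f=\operatorname{Tr}\Gamma\big[(1-UB)^{-1}-1\big].
$$

If $P$ projects onto any set of modes in both copies, block inversion gives $P(1-UB)^{-1}P=(1-UB_P)^{-1}$ on its range, where

$$
B_P=PBP+PBP^\perp(1-UP^\perp BP^\perp)^{-1}UP^\perp BP. \tag{23}
$$

As in Redheffer's theory of passive networks [12], $B_P$ is a contraction. To check this, take $\alpha=P\alpha$ and solve $\beta=UP^\perp B(\alpha+\beta)$. Then $B_P\alpha=PB(\alpha+\beta)$, and

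$$
\|B_P\alpha\|_*^2+\|\beta\|_*^2\le\|B(\alpha+\beta)\|_*^2\le\|\alpha\|_*^2+\|\beta\|_*^2.
$$

Choosing $P$ to select a single mode, we see that mode $m$ contributes at most $2\gamma_m/(e^{a\gamma_m}-1)$ to $|f|$. The same argument applies to $f_c$. For $s\ge s_0$, Eq. (13) therefore gives $|f|+|f_c|\lesssim e^{-csa}$, which implies Eq. (7).

For $s\le s_0$, the modes with $m>N$ contribute $O(e^{-ca})$. For the others take $P=\Pi$, and let $\mathsf B$ be the analogue of $B$ built from $\mathsf r_1,\mathsf r_2$. Equations (18) and (23) give $B_\Pi=\mathsf B+O(s)$.

Put $x=sa$. In voltage coordinates, Eq. (16) and Duhamel's formula give

$$
\|UB_\Pi-e^{-a\mathsf\Gamma}\mathsf B\|\lesssim s(1+x)e^{-cx}.
$$

Both $(1-UB_\Pi)^{-1}$ and $(1-e^{-a\mathsf\Gamma}\mathsf B)^{-1}$ have norm $\lesssim(1-e^{-cx})^{-1}$. The resolvent identity now yields

$$
|f-f_c|\lesssim\frac1{a^2}\,\frac{x^2(1+x)e^{-cx}}{(1-e^{-cx})^2}+e^{-ca}\lesssim a^{-2}e^{-kx}. \tag{24}
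$$

This proves the theorem. ∎

### General properties of the force

We take $T=0$ until the last paragraph of this section.

**Perfect wires.** Here $\mathsf\Gamma=\kappa$ and $\mathsf Y=\mathsf C$, so the $\mathsf r_i$ do not depend on frequency. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $\mathsf r_1\mathsf r_2$. Integration gives

$$
F=-\frac1{4\pi a^2}\sum_{j=1}^N\operatorname{Li}_2(\lambda_j)+O(a^{-3}). \tag{25}
$$

The objects enter the leading term only through their connections and direct-current resistances. On the closed unit disk, $-\pi^2/12\le\operatorname{Re}\operatorname{Li}_2\le\pi^2/6$. Hence

$$
-\frac{\pi N}{24}\le\lim_{a\to\infty}a^2F\le\frac{\pi N}{48}.
$$

The lower bound is attained by two objects that connect every wire to the shield, for which $\mathsf r=-1$. The upper bound is attained if one of them is replaced by open ends of all the wires, for which $\mathsf r=1$.

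For $N=1$ the lower bound gives the force of Ref. [3] for pistons of any shape. The energy $-\pi/12a$ printed there should be $-\pi/24a$, as the massless limit of that paper's massive-field formula confirms.

For a piston, $v_b=v$ and $\mathsf Y_b=\mathsf Y$, so Eq. (6) gives $\mathsf r\le0$. For two pistons all $\lambda_j$ then lie in $[0,1]$, and the leading force is never repulsive.

For metallic pistons, $1+\mathsf r_i$ is the $\mathsf C$-orthogonal projection onto the voltages allowed by the connections. The nonzero $\lambda_j$ are then the squared cosines of the principal angles between the ranges of $\mathsf r_1$ and $\mathsf r_2$.

For example, let $N=2$, with one piston grounding only wire 1 and the other only wire 2. They form no closed conducting loop, yet they attract with

$$
F=-\frac1{4\pi a^2}\operatorname{Li}_2\!\Big(\frac{\mathsf C_{12}^2}{\mathsf C_{11}\mathsf C_{22}}\Big)+O(a^{-3}).
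$$

**Drude wires.** Take $\eta_w=\kappa+\sigma_w/(1+\kappa\tau)$. Then $s^2\ge\kappa/(\kappa+\sigma_w)$ and $s\ge\kappa$, so

$$
\int_0^\infty e^{-ksa}d\kappa\lesssim\min\Big(\frac1a,\frac{1+\sigma_w}{a^2}\Big). \tag{26}
$$

Step 3 and Eq. (7) give $|f|\lesssim a^{-1}e^{-csa}$. It follows that $|F|\lesssim(1+\sigma_w)/a^3$. Thus **no pair of objects has a $1/a^2$ force at large distances in a Drude cable.**

If both objects connect all wires to the shield through metal, then

$$
F_c=-\frac1\pi\int_0^\infty d\kappa\,\operatorname{Tr}\frac{\mathsf\Gamma}{e^{2a\mathsf\Gamma}-1}. \tag{27}
$$

For a fixed Drude metal, Eq. (5) gives $\mathsf Z=\mathsf R+O(\kappa)$, where $\mathsf R=\operatorname{diag}(1/\sigma_w|S_j|)$ is the resistance per unit length. Substituting $\kappa=y^2/a^2$ in Eq. (27), and bounding the error with Eqs. (7) and (26), we obtain

$$
F=-\frac{\zeta(3)}{2\pi a^3}\operatorname{Tr}(\mathsf{RC})^{-1}+O(a^{-4}). \tag{28}
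$$

The voltage now spreads diffusively, and only frequencies below the inverse diffusion time contribute appreciably.

Equation (28) also holds if the connections are made through resistors. In that case $g[V]\gtrsim|v|^2$, so $\mathsf r=-1+O(h)$. At low frequency $h\asymp s$, and the argument for Eq. (24) puts this correction in the remainder.

**Plasma-model wires.** For $\eta_w=\kappa+\omega_p^2/\kappa$, Eq. (5) gives $\mathsf Z=\kappa\mathsf L+O(\kappa^3)$, where $\mathsf L$ includes the kinetic inductance. Equation (27) becomes

$$
F=-\frac\pi{24a^2}\operatorname{Tr}(\mathsf{LC})^{-1/2}+O(a^{-3}). \tag{29}
$$

The Drude and plasma models therefore give different exponents even at zero temperature.

**Nonzero temperature.** Equation (8) applies, with the integral in Eq. (27) replaced by the Matsubara sum. At fixed $T>0$, the terms with $n\ge1$ decay exponentially in $a$. For the short circuits of Eq. (27), $f_c\to N/a$ as $\kappa\to0$ in all three models. Hence $F=-NT/2a+O(a^{-2})$. This conclusion relies on Lifshitz's prescription for the zero-frequency term, whereas the estimates for $n\ge1$ do not.

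## III. Coaxial cable of circular section

Consider one wire of radius $b_1$ in a concentric shield of radius $b_2$, at $T=0$. With $\Lambda=\ln(b_2/b_1)$, the capacitance is $\mathsf C=2\pi/\Lambda$. Set $\xi=b_1\sqrt{\kappa\eta_w}$.

The minimizer in Eq. (5) is $v-\alpha I_0(\xi r/b_1)$ inside the wire and $\beta\ln(b_2/r)$ outside. Matching values and derivatives gives the classical impedance [13] and the propagation constant:

$$
\mathsf Z=\frac\kappa{2\pi}\Big[\Lambda+\frac{I_0(\xi)}{\xi I_1(\xi)}\Big],\qquad
\gamma^2=\kappa^2\Big[1+\frac{I_0(\xi)}{\Lambda\xi I_1(\xi)}\Big]. \tag{30}
$$

Let object 1 be a metallic piston of any shape that connects the wire to the shield. Object 2 is either another such piston or an open end of the wire, also of any shape. The corresponding circuit forces are

$$
F_c^{\rm short}=-\frac1\pi\int_0^\infty\frac{\gamma\,d\kappa}{e^{2a\gamma}-1},\qquad
F_c^{\rm open}=\frac1\pi\int_0^\infty\frac{\gamma\,d\kappa}{e^{2a\gamma}+1}. \tag{31}
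$$

These expressions describe the whole crossover from ideal to resistive behavior. Suppose that the metal is a good Drude conductor, with $\sigma_w\ge1$ and $\sigma_w/\tau\ge1$ in our units. Then $s\asymp\kappa+\sqrt{\kappa/\sigma_w}$ for $\kappa\le1$.

Integrating over $\kappa\asymp\min(1/a,\sigma_w/a^2)$ shows that both forces in Eq. (31) have magnitude $\gtrsim a^{-2}\min(1,\sigma_w/a)$. Comparison with Eqs. (7) and (26) gives

$$
F=F_c\,[1+O(b_2/a)], \tag{32}
$$

with one constant for all such metals. In particular, the open end repels the piston at every distance beyond a fixed multiple of $b_2$, and this multiple does not depend on the metal.

The leading terms as $a\to\infty$ are:

| Wire | Two short circuits | Short circuit and open end |
|---|---|---|
| Perfect | $-\dfrac{\pi}{24a^2}$ | $\dfrac{\pi}{48a^2}$ |
| Plasma | $-\dfrac{\pi}{24\,n_{\rm eff}\,a^2}$ | $\dfrac{\pi}{48\,n_{\rm eff}\,a^2}$ |
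| Drude | $-\dfrac{\zeta(3)\,\sigma_wb_1^2\Lambda}{4\pi a^3}$ | $\dfrac{3\zeta(3)\,\sigma_wb_1^2\Lambda}{16\pi a^3}$ |

Here $n_{\rm eff}^2$ is the last bracket in Eq. (30), evaluated at $\xi=\omega_pb_1$. The first row agrees with the lumped model of Ref. [6]. In the last row the force is proportional to the area of the wire, so the independence of area found in Ref. [3] is lost.

The ideal and Drude asymptotes for two short circuits cross at

$$
a_*=\frac{6\zeta(3)}{\pi^2}\,\sigma_wb_1^2\Lambda. \tag{33}
$$

For a conductivity of $4\times10^7$ S/m, $b_1=100$ nm and $\Lambda=1$, this is about $0.1$ mm. Equation (33) gives a second characteristic distance. The first, found in Ref. [3], marks the onset of the ideal TEM law, and this one marks its end.

Finally, take a perfect wire and let object 2 be a change of its radius, of arbitrary profile, from $\Lambda$ to $\Lambda_b$. Equation (6) gives $\mathsf r_2=(\Lambda_b-\Lambda)/(\Lambda_b+\Lambda)$. The force on a short-circuiting piston is

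$$
F=-\frac1{4\pi a^2}\operatorname{Li}_2\!\Big(\frac{\Lambda-\Lambda_b}{\Lambda+\Lambda_b}\Big)+O(a^{-3}).
$$

The piston is attracted toward a thicker section of wire and repelled by a thinner one. Every coefficient between $-\pi/24$ and $\pi/48$ is thus realized with perfect electric conductors in vacuum.

## IV. Conclusions

We have proved that the long range Casimir force in a shielded cable is determined by circuit data, for objects of arbitrary shape and uniformly in the permittivity of the wires. The $1/a^2$ attraction of Álvarez and Mazzitelli is the extreme case of the law (25), whose coefficient can have either sign. Resistance in the wires replaces it at large distances by a $1/a^3$ law. For a single wire this reads, in ordinary units,

$$
F\simeq-\frac{\zeta(3)\,\hbar}{2\pi\,\mathsf{RC}\,a^3},
$$

in which the speed of light does not appear.

Our results assume an ideal outermost shield, a common material for the wires and a local permittivity. We have not computed the constants in the error bound. When the leading coefficient vanishes, we obtain only an upper bound on the force. Nonlocal response and charge discreteness, which may affect the zero-frequency thermal term, remain to be included. The forces are very small, and measuring the difference between Eqs. (28) and (29) would be difficult.
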